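# Proof of a fractional quantum Hall ground state for hard-core Hofstadter bosons at small flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hard-core bosons in the nearest-neighbor Harper–Hofstadter model form a $\nu=1/2$ fractional quantum Hall state on a torus. The proof covers every sufficiently small flux $\phi$ and all particle numbers $N$ up to a constant times $\phi^{-2}$. For all boundary twists there is a gapped ground doublet, and its many-body Chern number is one. As $\phi\to0$ and $N\phi^2\to0$, the gap is asymptotic to $4\pi\phi/\ln(1/\phi)$ times the continuum pseudopotential gap. The infidelity with the Laughlin wave function is of exact order $N\phi^2$. We also obtain the Green function, a charge gap, and the Chern numbers of the quasihole manifolds. The limit $N\to\infty$ at fixed flux remains open.

## I. Introduction

Bosons with nearest-neighbor hopping and on-site repulsion in a uniform flux are the simplest candidate for a lattice fractional quantum Hall (FQH) liquid. The Harper–Hofstadter bands [1] have been engineered for cold atoms [2], and a Laughlin-type state of two atoms has been prepared [3]. For larger systems the evidence is numerical. After exact diagonalization studies [4], Gerster et al. [5] used tree tensor networks to find a ground doublet, a gap and a many-body Chern number (MBCN) of one for eight bosons at $\phi=1/16$. Simulations with projected entangled-pair states followed [6]. To our knowledge, these properties have not been proved for the nearest-neighbor model.

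Here we prove them for small flux, uniformly in the particle number up to order $\phi^{-2}$. We also determine the leading behavior of the gap,
$$\Delta\simeq\gamma_N\,\frac{4\pi\phi}{\ln(1/\phi)},$$
where $\gamma_N$ is the gap of the continuum contact pseudopotential. The loss of overlap with the Laughlin state, noted in Ref. [5], is shown to be governed by $N\phi^2$.

The main obstacle is that the hard core is not a small perturbation. Removing it by a band projection loses the logarithm, while comparisons made pair by pair lose factors of $N$. Our main tool is a test vector supported on doubly occupied sites, whose lowest-band component is a prescribed excited state. Every hard-core state is orthogonal to it, and this forces a kinetic energy cost that does not deteriorate with $N$. A matching trial state shows that the cost is sharp.

Section II defines the model, and Sec. III compares it with the continuum. Section IV treats the spectrum, the MBCN and the correlations at $\nu=1/2$. Section V treats other fillings, and Sec. VI concludes. Technical proofs are in the appendices.

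## II. Model Hamiltonian

Consider $N$ bosons on an $L\times L$ torus with an integer number $N_\phi=\phi L^2$ of flux quanta. Put $s=\sqrt{\pi\phi}$ and $\ell=sL$, and place the site $x$ at $z_x=s(x_1+ix_2)$. Define
$$(T_du)(z)=e^{i\,\mathrm{Im}(z\bar d)}u(z+d),\qquad (G_au)(z)=e^{i\,\mathrm{Im}(z\bar a)}u(z-a).$$
The $T_d$ commute with the $G_a$. The twisted boundary conditions are $G_\ell u=e^{2\pi i\theta_1}u$ and $G_{i\ell}u=e^{2\pi i\theta_2}u$. The Hamiltonian is
$$H=\sum_{x,y}h_{xy}a_x^\dagger a_y+U\sum_x a_x^{\dagger2}a_x^2,\qquad h=4-\sum_{d=\pm s,\pm is}T_d. \tag{1}$$
This is the model of Ref. [5] with $t=1$, up to gauge conventions and the constant $4N$. We allow $1\le U\le\infty$, where $U=\infty$ means hard-core bosons.

Rigorous results exist for related models. Laughlin states are exact ground states for the long-range hopping of Kapit and Mueller [7] and for other tailored Hamiltonians [8]. Uniform gaps were recently proved for continuum pseudopotentials [9–11] and for deformed ideal bands [12]. For fermions on the sphere, the gap also survives weak scalar potentials [13]. Seiringer and Yngvason derived pseudopotentials from strong short-range forces in the continuum, at fixed $N$ [14]. For the Hofstadter model, the departure from Landau levels has been computed perturbatively [15], and band-projected numerics give a gap linear in $\phi$ [16]. We use no band projection.

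Throughout,
$$\Lambda=\ln(1/\phi),\qquad g=\frac{4\pi\phi}{\Lambda},\qquad \varepsilon=\phi^2N_\phi .$$
We assume $2\le N\le N_\phi$, $\phi\le\phi_0$ and $\varepsilon\le\varepsilon_0$, where $\phi_0$ and $\varepsilon_0$ are sufficiently small absolute constants. The constants $c,C>0$, and those implied by $O(\cdot)$, do not depend on $\phi,L,N,U$ or $\theta$. We write $\langle O\rangle_\psi=\langle\psi,O\psi\rangle$.

## III. Comparison with the continuum

### A. The contact pseudopotential

Let $\mathbb T=\mathbb C/\ell\mathbb Z[i]$, with measure $d\mu=d^2z/\pi$. Continuum wave functions form a tensor product of two factors. The first is the cyclotron oscillator $A^\dagger=\partial-\bar z/2$, on which $T_d=e^{dA^\dagger-\bar dA}$. The second is the lowest Landau level $\mathcal H$, of dimension $N_\phi$.

For an oscillator vector $w$, put $|w|=\|e^{A^\dagger A}w\|$. Let $b_w(z)$ be the annihilator on the Fock space of $\mathcal H$ that acts on one particle as $\psi\mapsto(w\otimes\psi)(z)$. We abbreviate $b=b_{|0\rangle}$ and $B=b^2$. The commutator $[b(z),b^\dagger(z')]=k_{\mathbb T}(z,z')$ is the image sum of
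$$k(z,z')=e^{z\bar z'-|z|^2/2-|z'|^2/2}.$$
Define
$$V=\int_{\mathbb T}B^\dagger B\,d\mu,\qquad V_4=\int_{\mathbb T}B^\dagger VB\,d\mu .$$

Let $Z$ be the $N$-particle kernel of $V$, let $D=\dim Z$, and let $\gamma_N$ be the smallest positive eigenvalue of $V$ in that sector. Both $D$ and $\gamma_N$ are independent of $\theta$, since the $G_a$ connect all twists. For $N_\phi=2N$, the space $Z$ is spanned by the two Laughlin states. For $N_\phi<2N$ it is trivial [17].

**Proposition 1.** There is an absolute $\gamma>0$ such that
$$V^2\ge\gamma\,(V+V_4). \tag{2}$$
For all large $N_\phi$ one may take $\gamma=1/100$. If $N_\phi=2N$, then also $\gamma_N\le C$.

Appendix B derives this from a planar inequality of Seidel and Tang [11], which is the only recent result we rely on. Appendix A proves the following elementary bounds.

**Lemma 2.**

(a) $b_w^\dagger(z)b_w(z)\le C|w|^2(1+V)$.

(b) $\phi\sum_x\|b_w(z_x)b_{w'}(z_x)\psi\|^2\le C|w|^2|w'|^2\langle N+V\rangle_\psi$.

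(c) For $\psi,\psi'\in\mathcal H$,
$$\phi\sum_x\overline{(w\otimes\psi)(z_x)}\,(w'\otimes\psi')(z_x)=\langle w,w'\rangle\langle\psi,\psi'\rangle+O(e^{-c/\phi})\,|w||w'|\,\|\psi\|\|\psi'\| .$$
The same holds at doubled flux, and hence for the pair amplitude $B(z)\psi$.

We write $\simeq$ for equality up to $O(e^{-c/\phi})$. Since $N$ and $L$ are bounded by powers of $1/\phi$, such errors stay exponentially small in all many-body expressions below. They are absorbed in the displayed errors, because $\varepsilon\ge\phi^2$.

### B. The lowest band

On the oscillator, $h$ acts as $\hat h=4-\sum_de^{dA^\dagger-\bar dA}$. With $n=A^\dagger A$, its expansion on states of bounded $n$ is [15]
$$\hat h=2s^2(2n+1)-\tfrac{s^4}{6}\left(A^{\dagger4}+A^4+6n^2+6n+3\right)+O(s^6).$$
Set
$$v=\frac{|0\rangle+\delta|4\rangle}{\sqrt{1+\delta^2}},\qquad \delta=\frac{\pi\phi}{\sqrt{384}},\qquad\lambda=\langle v,\hat hv\rangle=2\pi\phi+O(\phi^2).$$
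This choice of $\delta$ cancels the $|4\rangle$ component of $(\hat h-\lambda)v$ at order $s^4$. Hence $\|(\hat h-\lambda)v\|\le C\phi^3$.

Let $(S\psi)(x)=\sqrt\phi\,(v\otimes\psi)(z_x)$. Let $P$ project onto the range of $S$, and put $Q=1-P$. Lemma 2(c) gives
$$S^\dagger S\simeq1,\qquad P(h-\lambda)P\simeq0,\qquad\|(h-\lambda)P\|\le C\phi^3. \tag{3}$$

**Lemma 3.** The operator $h_0=Q(h-\lambda)Q$ satisfies
$$2\pi\phi\,Q\le h_0\le h,\qquad \pm(h-\lambda-h_0)\le\phi h_0+C\phi^4 .$$
The matrix $W_{xy}=\langle xx|(h_0\otimes1+1\otimes h_0)^{-1}|yy\rangle$, with the inverse taken on the range of $Q\otimes Q$, satisfies
$$\|W\|\le\frac{\Lambda}{8\pi}+C.$$

The proof is in Appendix C. Let $K$ be the second quantization of $h_0$, and let $H_0=K+U\sum_xa_x^{\dagger2}a_x^2$. Lemma 3 gives
$$\pm(H-N\lambda-H_0)\le\phi H_0+C\varepsilon\phi^2 . \tag{4}$$

We identify $\mathcal H$ with the range of $P$ through the isometry $S(S^\dagger S)^{-1/2}$. Then $a_x=b_x+c_x$, where $c_x$ annihilates particles in the range of $Q$, and $b_x\simeq\sqrt\phi\,b_v(z_x)$. Continuum states become lattice states without $Q$ particles, and $V$ acts on the $P$ particles. Let $\Pi$ project onto $Z$, embedded in this way.

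Finally, write $b_v^2=B+\delta R$. The operator $R$ is a combination, with bounded coefficients, of products of two annihilators to which Lemma 2 applies.

### C. Energy of states outside the Laughlin space

**Proposition 4.** Every $N$-particle lattice state $\Psi$, hard-core if $U=\infty$, obeys
$$\|(1-\Pi)\Psi\|\le\Big(\frac1{g\gamma_N}+\frac C\phi\Big)^{1/2}\langle H_0\rangle_\Psi^{1/2}+C\sqrt\varepsilon\,\|\Psi\|. \tag{5}$$

*Proof.* Let $\Psi_0$ be the component of $\Psi$ without $Q$ particles. Put
$$\xi=(1-\Pi)\Psi_0,\qquad \zeta=V^{-1}\xi,\qquad F_x=B(z_x)\zeta .$$
Lemma 2(c) and Eq. (2) give
$$\phi\sum_x\|F_x\|^2\simeq\langle V\rangle_\zeta\le\frac{\|\xi\|^2}{\gamma_N},\qquad \phi\sum_x\langle1+V\rangle_{F_x}\le C\|\xi\|^2. \tag{6}$$
The test vector is
$$\Xi=\sum_xa_x^{\dagger2}F_x=\Xi_0+\Xi_1+\Xi_2,$$
where $\Xi_j$ contains $j$ particles in the range of $Q$. We estimate the three parts in turn.

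*No $Q$ particle.* With $R_x=R(z_x)$,
$$\Xi_0\simeq V\zeta+\delta\,\phi\sum_xR_x^\dagger F_x .$$
To bound the last sum, write $R_xR_y^\dagger=R_y^\dagger R_x+[R_x,R_y^\dagger]$. The first term contributes at most $\phi^2\sum_{x,y}\|R_yF_x\|^2$ to its squared norm, and Lemma 2(b) applies. The commutator consists of constants and terms $b_w^\dagger(z_y)b_{w'}(z_x)$, whose coefficients are Gaussian in the torus distance. Lemma 2(a) applies to these. Therefore
$$\Big\|\phi\sum_xR_x^\dagger F_x\Big\|^2\le C\phi\sum_x\langle N+V\rangle_{F_x}\le CN\|\xi\|^2 .$$
Since $N\delta^2\le C\varepsilon$,
$$|\langle\Xi_0,\Psi\rangle|\ge\|\xi\|^2-C\sqrt\varepsilon\,\|\xi\|\|\Psi\|. \tag{7}$$

*One $Q$ particle.* Here $\Xi_1=2\sum_xc_x^\dagger b_x^\dagger F_x$. By $Q\le1$, Lemma 2(a) and Eq. (6),
$$\|\Xi_1\|^2\le4\sum_x\|b_x^\dagger F_x\|^2\le C\|\xi\|^2 .$$
Hence $\langle K^{-1}\rangle_{\Xi_1}\le C\|\xi\|^2/\phi$.

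*Two $Q$ particles.* In $\Xi_2=\sum_xc_x^{\dagger2}F_x$, the operator $K$ acts only on the created pair. By Lemma 3 and Eq. (6),
$$\langle K^{-1}\rangle_{\Xi_2}=2\sum_{x,y}W_{xy}\langle F_x,F_y\rangle\le\Big(\frac1{g\gamma_N}+\frac C\phi\Big)\|\xi\|^2 .$$

Now use the identity
$$\langle\Xi_0,\Psi\rangle=\sum_x\langle F_x,a_x^2\Psi\rangle-\langle\Xi_1+\Xi_2,\Psi\rangle ,$$
whose first term vanishes for hard-core states. The Cauchy–Schwarz inequality gives
$$|\langle\Xi_0,\Psi\rangle|^2\le\langle H_0\rangle_\Psi\Big[\frac1U\sum_x\|F_x\|^2+\langle K^{-1}\rangle_{\Xi_1}+\langle K^{-1}\rangle_{\Xi_2}\Big].$$
The bracket is at most $[1/(g\gamma_N)+C/\phi]\,\|\xi\|^2$. Together with Eq. (7), this bounds $\|\xi\|$ by the right side of Eq. (5). Finally,
$$\|(1-\Pi)\Psi\|^2=\|\xi\|^2+\|\Psi-\Psi_0\|^2,\qquad\|\Psi-\Psi_0\|^2\le\frac{\langle K\rangle_\Psi}{2\pi\phi},$$
and the last term is absorbed in $C/\phi$. ∎

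The converse estimate is proved in Appendix D.

**Proposition 5.** There is a linear map $\psi\mapsto\widetilde\psi$ from $N$-particle continuum states to hard-core lattice states with the following property. If $m=\|V\psi\|+\sqrt\varepsilon\|\psi\|$, then
$$\|\widetilde\psi-\psi\|\le\frac{Cm}\Lambda,\qquad \langle H_0\rangle_{\widetilde\psi}^{1/2}\le\sqrt g\,\Big[\langle V\rangle_\psi^{1/2}+C\sqrt\varepsilon\|\psi\|+\frac{Cm}{\sqrt\Lambda}\Big]. \tag{8}$$

## IV. The FQH ground state

Let $E_0\le E_1\le\dots$ be the $N$-particle eigenvalues of $H$. Let $\Pi_{\rm L}$ project onto the lattice Laughlin states $\psi(z_{x_1},\dots,z_{x_N})$ with $\psi\in Z$. We orient the twist torus so that the lowest band has Chern number $+1$.

**Theorem 1.** Let $N_\phi=2N\ge4$, $\phi\le\phi_0$, $\varepsilon=2N\phi^2\le\varepsilon_0$ and $1\le U\le\infty$. For every twist the following hold.

1. The spectrum obeys
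$$E_1-E_0\le C\varepsilon g,\qquad E_2-E_1=g\gamma_N\big[1+O(\sqrt\varepsilon+\Lambda^{-1/2})\big]\ge cg .$$
Here $c\le\gamma_N\le C$, and $\gamma_N\ge1/100$ for large $N$.

2. The ground doublet has MBCN one, that is, $1/2$ per state.

3. Every normalized $\Psi$ in the doublet satisfies $c\varepsilon\le1-\|\Pi_{\rm L}\Psi\|^2\le C\varepsilon$.

4. In the equal mixture of the doublet, for every lattice vector $r$,
$$\frac1{L^2}\sum_x\Big|\langle a_{x+r}^\dagger a_x\rangle-\frac\phi2k_{\mathbb T}(z_x,z_{x+r})\Big|\le C\phi\sqrt\varepsilon .$$

We prove the first two statements for general $D$ where possible, for use in Sec. V.

### A. Low-energy spectra

For $\psi\in Z$, Proposition 5 gives $\langle H_0\rangle_{\widetilde\psi}\le C\varepsilon g\|\widetilde\psi\|^2$. If $D\ge1$, the min–max principle and Eq. (4) yield
$$N\lambda-C\varepsilon\phi^2\le E_0\le E_{D-1}\le N\lambda+C\varepsilon g. \tag{9}$$
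The condition $\Pi\Psi=0$ has codimension at most $D$. Proposition 4 therefore gives
$$E_D-N\lambda\ge\frac{1-C\sqrt\varepsilon}{1/(g\gamma_N)+C/\phi}-C\varepsilon\phi^2\ge cg. \tag{10}$$

At $\nu=1/2$ we have $D=2$. Apply Proposition 5 to the span of $Z$ and an eigenvector of $V$ with eigenvalue $\gamma_N$. On this three-dimensional space $m\le C\|\psi\|$, so
$$E_2-N\lambda\le g\gamma_N\big[1+C\sqrt\varepsilon+C\Lambda^{-1/2}\big].$$
With Eqs. (9) and (10), this proves statement 1.

By Eqs. (4), (5) and (9), every normalized $\Psi$ in the span of the lowest $D$ levels also satisfies
$$\langle H_0\rangle_\Psi\le C\varepsilon g,\qquad\|(1-\Pi)\Psi\|\le C\sqrt\varepsilon<1. \tag{11}$$

### B. Many-body Chern number

The gap is open for all twists, so the lowest $D$ states form a vector bundle over the twist torus. The projector $\Pi$ is continuous and periodic in $\theta$. By Eq. (11), it maps this bundle isomorphically onto the bundle of the spaces $Z$.

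The Chern number of the latter follows from translation invariance, as in Ref. [18]. For $a=(\ell/N_\phi)(\alpha_1+i\alpha_2)$, the operator $G_a^{\otimes N}$ shifts $\theta$ by $(\alpha_2,-\alpha_1)$ and preserves $V$. Applied to a basis of $Z$ at one twist, it gives a frame for all $\alpha\in\mathbb R^2$.

We have $G_{a+a'}=e^{i\,\mathrm{Im}(a\bar a')}G_aG_{a'}$. Under unit shifts of $\alpha_1$ and $\alpha_2$, the determinant of the frame is therefore multiplied by constant phases times
$$e^{i\pi\kappa\alpha_2}\quad\text{and}\quad e^{-i\pi\kappa\alpha_1},\qquad\kappa=\frac{DN}{N_\phi}.$$
These are the transition functions of a line bundle with Chern number $\kappa$, the sign being fixed by the one-particle case. For $D=2$ and $N_\phi=2N$ we obtain $\kappa=1$, which is statement 2.

### C. Overlap and correlation functions

Let $\psi\in Z$ be normalized, and let $\psi_{\rm L}=\phi^{N/2}\psi(z_{x_1},\dots,z_{x_N})$. By Lemma 2(c), $\|\psi_{\rm L}\|\simeq1$, and the component of $\psi_{\rm L}$ without $Q$ particles is $\simeq(1+\delta^2)^{-N/2}\psi$. Hence $\|\psi_{\rm L}-\psi\|^2\le C\varepsilon$. With Eq. (11), this gives the upper bound in statement 3.

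Let $\mathcal Q$ project onto states with at least one $Q$ particle. Then
$$\|\mathcal Q\psi_{\rm L}\|^2\simeq1-(1+\delta^2)^{-N}\ge c\varepsilon .$$
For a ground state, Eq. (11) gives the smaller weight $\|\mathcal Q\Psi\|^2\le C\varepsilon/\Lambda$. Therefore
$$\|(1-\Pi_{\rm L})\Psi\|\ge\|\mathcal Q\Pi_{\rm L}\Psi\|-\|\mathcal Q\Psi\|\ge c\sqrt\varepsilon ,$$
which is the lower bound.

The translations $G_a$ with $a\in(\ell/N_\phi)\mathbb Z[i]$ preserve $Z$ and act irreducibly on $\mathcal H$. The equal mixture of Laughlin states thus has one-body density matrix $\tfrac12$ on $\mathcal H$, and its lattice Green function is $\simeq(\phi/2)k_{\mathbb T}$.

By statement 3, the true mixture differs from it by $O(\sqrt\varepsilon)$ in trace norm. For any phases $\omega_x$, the operator $\sum_x\omega_xa_{x+r}^\dagger a_x$ has norm at most $N=\phi L^2/2$. Choosing the phases optimally proves statement 4. ∎

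The Green function is therefore the magnetic image sum of the Gaussian $(\phi/2)e^{-\pi\phi|r|^2/2}$, up to the stated error.

## V. Quasiholes and the charge gap

**Theorem 2.** Let $\phi\le\phi_0$, $\varepsilon\le\varepsilon_0$ and $1\le U\le\infty$.

1. For $2\le N\le N_\phi/2$, the lowest $D$ levels lie in an interval of width $C\varepsilon g$. They are separated from the remaining levels by at least $cg$, and their Chern number per state is $N/N_\phi$.

2. For $N_\phi=2N\ge4$, the ground energies obey $E_0(N+1)+E_0(N-1)-2E_0(N)\ge cg$.

*Proof.* The first statement follows from Eqs. (9) and (10) and Sec. IV B. For the second, $D=0$ in the sector $N+1$, so Eq. (10) gives $E_0(N+1)\ge(N+1)\lambda+cg$. Equation (4) gives $E_0(N-1)\ge(N-1)\lambda-C\varepsilon\phi^2$. Subtract twice the upper bound in Eq. (9). ∎

The first statement proves, in this regime, the relation between Chern number and filling observed numerically in Ref. [19].

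## VI. Conclusions and outlook

The ground doublet, gap and MBCN reported in Ref. [5] hold rigorously for the unprojected nearest-neighbor model at small flux. They hold on tori with up to order $\phi^{-2}$ bosons and side length up to order $\phi^{-3/2}$. The gap carries a logarithm that a band projection misses.

The result has limits. We have not evaluated $\phi_0$ or $\varepsilon_0$, so we make no claim at the fluxes $1/8$ and $1/16$ of Ref. [5]. The bound on the doublet splitting is only polynomial, and we have not treated edge modes or entanglement entropy.

Most importantly, we have not reached $N\to\infty$ at fixed $\phi$. Statement 3 of Theorem 1 shows that the infidelity is no longer small at $N\sim\phi^{-2}$, which is where our argument stops. Going further appears to require local estimates on quasihole states, of the kind obtained for fermions on the sphere in Ref. [13].

## Appendix A: Local bounds and sampling

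Put $n_z=b^\dagger(z)b(z)$ and $\kappa_z=k_{\mathbb T}(z,z)\le C$. Then $n_z=\kappa_zj$ and $B^\dagger B(z)=\kappa_z^2j(j-1)$, where $j$ is an occupation number. Hence
$$n_z\le C\big(1+B^\dagger B(z)\big),\qquad n_z^2=B^\dagger B(z)+\kappa_zn_z .$$
The reproducing formula for the pair amplitude gives $B^\dagger B(z)\le CV$.

Next, $b_w(z)=\int_{\mathbb C}k_w(z,z')b(z')\,d\mu(z')$, where
$$k_w=k\sum_nw_n\frac{(\bar z'-\bar z)^n}{\sqrt{n!}},\qquad|k_w|\le|w|\,e^{-|z-z'|^2/3}.$$
The Cauchy–Schwarz inequality now proves Lemma 2(a).

For (b), normal ordering of $n_zn_{z'}$ gives
$$\|b(z)b(z')\psi\|^2\le\|n_z\psi\|\|n_{z'}\psi\|+C\|b(z)\psi\|\|b(z')\psi\|\le C\langle\varrho_z+\varrho_{z'}\rangle_\psi ,$$
where $\varrho_z=n_z+B^\dagger B(z)$. Insert the kernels $k_w$ and $k_{w'}$, sum over $x$, and use $\int_{\mathbb T}\varrho_z\,d\mu=N+V$.

For (c), Poisson summation turns the lattice sum into matrix elements of the plane waves
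$$e^{2i\,\mathrm{Im}(z\bar p)}=T_pG_p,\qquad p\in(\pi/s)\mathbb Z[i].$$
The term $p=0$ is the main term. For the others, $G_p$ is unitary on $\mathcal H$ and $|p|^2\ge\pi/\phi$. Moreover $|\langle w,T_pw'\rangle|\le C|w||w'|e^{-c|p|^2}$, because
$$\mathrm{Tr}\big(e^{-2n}T_pe^{-2n}T_p^\dagger\big)=Ce^{-|p|^2\tanh1}.$$
Summing over $p\ne0$ completes the proof. ∎

## Appendix B: The pseudopotential inequality on the torus

*Planar input.* Consider a tagged pair in its relative ground state, together with any number of spectator bosons in the planar lowest Landau level. Let $N_i$ be the relative angular momentum of the pair and spectator $i$. Let $E_{i,1}$ project onto $N_i=1$, and let $V$ act on the spectators. Equations (24) and (29) of Ref. [11], whose proof those authors released separately, state that on this whole space
$$1+\sum_i\Big[2(-\tfrac12)^{N_i}+\tfrac43E_{i,1}\Big]+V\ \ge\ \tfrac3{250}+\tfrac{369}{500}V. \tag{B1}$$

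Describe such a state by a function $F(z)$ of the pair position with values in Fock space. Normal ordering gives
$$B(z)B^\dagger(z')=2k^2+4k\,b^\dagger(z')b(z)+B^\dagger(z')B(z). \tag{B2}$$
The middle term is the exchange operator $2\sum_i(-\frac12)^{N_i}$ of Ref. [11]. Its quadratic form is
$$X(F)=4\iint k(z,z')\,\langle b(z')F(z),b(z)F(z')\rangle .$$
Here and below the measure $d\mu$ is understood. Resolving the three-particle center of mass in coherent states gives the form of $\sum_iE_{i,1}$:
$$Y(F)=4\int_y\Big\|\iint_{u,z}(\bar u-\bar z)\,k(y,u)k(y,z)^2\,b(u)F(z)\Big\|^2 .$$
Both forms depend only on the projection of $F$ onto the pair's lowest Landau level. Thus Eq. (B1) extends to every square-integrable $F$:
$$\tfrac{247}{250}\|F\|^2+X(F)+\tfrac43Y(F)+\tfrac{131}{500}\|V^{1/2}F\|^2\ge0. \tag{B3}$$

*From the torus to the plane.* We use a particle-loss channel, as in Refs. [20, 12]. For $r<1$ close to $1$, define
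$$(J\psi)(u)=\sigma(u)\,\psi(ru),\qquad\sigma(u)=r^2e^{-(1-r^2)|u|^2/2}.$$
This maps $\mathcal H$ into the planar lowest Landau level. For fixed $r$ and large $\ell$, the periodization of $r^{-2}\sigma(z/r)^2$ is at most $1$, so $J$ is a contraction.

Let $\Gamma$ be the second quantization of the isometry $J\oplus(1-J^\dagger J)^{1/2}$. The planar fields satisfy $b(u)\Gamma=\Gamma\sigma(u)b(ru)$. Since $\sigma^4\le\sigma^2$, it follows that $\Gamma^\dagger V\Gamma\le V$.

Let $\chi(z)=\rho^{-1}\chi_1(z/\rho)$, where $\chi_1$ is smooth, real, supported in the unit disk and normalized in $L^2(d\mu)$. For a torus state $\psi$, apply Eq. (B3) to
$$F(z)=\chi(rz)\,\Gamma B(rz)\psi ,$$
and rescale all integration variables by $r$.

As $r\to1$ at fixed $\rho$, the resulting kernels tend to those at $r=1$. For $z$ in the support of $\chi$, the differences are bounded by $o(1)$ times a fixed Gaussian in the coordinate differences. By the Cauchy–Schwarz inequality and Lemma 2(a), the total error is at most
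$$o(1)\int_{|z|\le\rho}\langle1+V\rangle_{B(z)\psi},$$
uniformly in $N$ and $\ell$. Up to this error, Eq. (B3) therefore holds for $F=\chi B\psi$ with the torus fields.

*Averaging.* By magnetic translation covariance, the same holds with $\chi(z-a)$ in place of $\chi(z)$. Integrate over $a\in\mathbb T$. The first and last terms of Eq. (B3) become multiples of $\langle V\rangle_\psi$ and $\langle V_4\rangle_\psi$.

In $X$, the cutoffs average to $1+O(|z-z'|/\rho)$. The constant part unfolds to the torus exchange term $X_{\mathbb T}$, because $k_{\mathbb T}$ is the image sum of $k$. The remainder is $O(1/\rho)\langle V+V_4\rangle_\psi$.

In $Y$, the inner integral would vanish if $\chi(z-a)$ were replaced by $\chi(y-a)$. Indeed, it would be proportional to $(2\partial_1-\partial_2-\partial_3)$ applied to a symmetric holomorphic function at triple coincidence. Hence $Y$ contributes $O(\rho^{-2})\langle V+V_4\rangle_\psi$.

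Choose $\rho$ large, then $r$ close to $1$, then $\ell$ large. We obtain
$$\tfrac{247}{250}\langle V\rangle_\psi+X_{\mathbb T}+\tfrac{131}{500}\langle V_4\rangle_\psi\ge-o(1)\langle V+V_4\rangle_\psi .$$

On the other hand, the torus version of Eq. (B2) gives
$$\langle V^2\rangle_\psi=\big[1+O(e^{-cN_\phi})\big]\langle V\rangle_\psi+X_{\mathbb T}+\langle V_4\rangle_\psi .$$
Here the products of equal images in $2k_{\mathbb T}^2$ form the reproducing kernel of the pair. The products of unequal images have norm $O(e^{-cN_\phi})$ by the Schur test.

Combining the two displays proves Eq. (2) with $\gamma=1/100$ for large $N_\phi$. Finitely many pairs $(N,N_\phi)$ remain. In each of them $V$ is a fixed matrix, up to unitary equivalence, and $V_4\le CV$. Thus Eq. (2) holds with a smaller $\gamma$.

*Upper bound on $\gamma_N$.* Let $N_\phi=2N$, and take a normalized zero mode $\psi'$ with $N-1$ particles. Choose $y$ with $\|b(y)\psi'\|^2\ge(N-1)/N_\phi\ge1/4$, and put $\psi=b^\dagger(y)\psi'$. Then $\|\psi\|^2\ge\kappa_y+1/4$.

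A zero mode has at most one particle in the coherent orbital at $y$, so $\|\Pi\psi\|^2\le\kappa_y$. Also $B(z)\psi=2k_{\mathbb T}(z,y)b(z)\psi'$, so $\langle V\rangle_\psi\le C$. Hence $\gamma_N\le C$. ∎

## Appendix C: One- and two-particle estimates

*The band gap.* Interpolate a lattice function by
$$Iu(z)=\sum_y\tau\big((z-z_y)/s\big)\,e^{i\,\mathrm{Im}(z\bar z_y)}u(y),$$
where $\tau$ is the bilinear tent function. This respects the boundary conditions.

Translate any plaquette magnetically to the origin. There the phases, their gradients and the vector potential are $O(\phi)$ in lattice units. By convexity, the Dirichlet integral of a bilinear function on a unit square is at most half the sum of its four squared bond differences. Summing over plaquettes, in lattice units,
$$\|\nabla_{\!A}Iu\|\le\langle h\rangle_u^{1/2}+C\phi\|u\|,\qquad\|Iu\|\ge(1-C\phi)\|u\|-C\langle h\rangle_u^{1/2},$$
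where $\nabla_{\!A}$ is the covariant gradient.

The continuum magnetic Laplacian has exactly $N_\phi$ eigenvalues below $6\pi\phi$. By min–max, $h$ has at most $N_\phi$ eigenvalues below $5\pi\phi$.

By Eq. (3), $h'=\lambda+h_0$ differs from $h$ by $O(\phi^3)$. It has the eigenvalue $\lambda$ on the range of $P$, which has dimension $N_\phi$. Hence $h_0\ge2\pi\phi Q$. Also $h-h_0=\lambda+O(\phi^3)\ge0$. Finally, Eq. (3) gives
$$2|\langle Qu,hPu\rangle|\le\phi^2\|Qu\|^2+C\phi^4\|u\|^2,$$
which proves the remaining one-particle bound.

*The contact resolvent.* Put $M'=h'\otimes1+1\otimes h'$ and $M=h\otimes1+1\otimes h$. On the range of $Q\otimes Q$ we have $M'-2\lambda\ge4\pi\phi$, so
$$(M'-2\lambda)^{-1}\le(M'+\phi)^{-1}+C\phi\,(M'+\phi)^{-2}.$$
The right side is positive and commutes with $Q\otimes Q$, so the projector may be dropped. Replacing $M'$ by $M$ costs $O(\phi)$ in norm.

An expansion in the hopping shows that the matrix elements of $(M+\phi)^{-p}$ are bounded in modulus by their values at zero field and zero twist. By the Schur test, the norm of its restriction to coincident sites is at most
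$$\frac1{L^2}\sum_q\frac1{(2\epsilon_q+\phi)^p},\qquad\epsilon_q=4-2\cos q_1-2\cos q_2 .$$
Since $L\ge\phi^{-1/2}$, this equals $\Lambda/8\pi+O(1)$ for $p=1$ and is $O(1/\phi)$ for $p=2$. This proves the bound on $W$. ∎

## Appendix D: Hard-core trial states

We first cancel most of the double occupancy with a logarithmic pair correction, and then project out the rest.

*Pair amplitudes.* Put $f_x=b_v(z_x)^2\psi$, so that $a_x^2\psi\simeq\phi f_x$. For a lattice step $e\in\{s,is\}$, put $f_x^e=b_{T_ev}(z_x)^2\psi$. This is the amplitude at the neighboring site, parallel transported with charge two. We claim that
$$\Big(\phi\sum_x\|f_x\|^2\Big)^{1/2}\le\langle V\rangle_\psi^{1/2}+C\sqrt\varepsilon\|\psi\|+C\phi m, \tag{D1}$$
$$\phi\sum_x\langle1+V\rangle_{f_x}\le Cm^2,\qquad\sum_x\|f_x^e-f_x\|^2\le Cm^2. \tag{D2}$$

To see this, write $b_v^2=B+\delta R$ and apply Lemma 2(c) to $B$ and Lemma 2(b) to $R$. This gives Eq. (D1), and also
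$$\phi\sum_xb_v^\dagger(z_x)^2\,b_v(z_x)^2\le C(V+\varepsilon). \tag{D3}$$
Applying Eq. (D3) to $\psi$ and to $B(z)\psi$, and then using Eq. (2), gives the first bound in Eq. (D2). The second follows from the same splitting, because $|(T_e-1)w|\le C\sqrt\phi$ for $w=|0\rangle,|4\rangle$.

*The correction.* Let $\rho=\phi^{-1/2}/4$. On the lattice, set $u(0)=1$ and $u(r)=[1-\ln|r|/\ln\rho]_+$ for $r\neq0$. Its support fits inside the torus, and
$$\sum_{\rm bonds}(\nabla u)^2=\frac{4\pi}\Lambda+O(\Lambda^{-2}),\qquad\sum_ru(r)^2\le\frac C{\phi\Lambda^2}.$$
Define
$$\eta(x,y)=-u(y-x)\,e^{-i\,\mathrm{Im}(z_x\bar z_y)}f_x,\qquad\Theta=\frac\phi2\sum_{x,y}c_x^\dagger c_y^\dagger\,\eta(x,y),$$
with $\eta$ extended by the boundary conditions. Equation (D2) gives
$$\|\eta\|\le\frac{Cm}{\phi\Lambda},\qquad\langle1+V\rangle_\Theta\le\frac{Cm^2}{\Lambda^2}. \tag{D4}$$

A covariant difference of $\eta$ in either variable has at most three contributions. They come from the difference of $u$, from a phase of size $O(\sqrt\phi)$, and from $f_x^e-f_x$. Hence
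$$\langle M\rangle_\eta^{1/2}\le\Big(2\sum_{\rm bonds}(\nabla u)^2\sum_x\|f_x\|^2\Big)^{1/2}+\frac{Cm}{\Lambda\sqrt\phi}.$$
Since $h_0\le h$, and $h_0$ commutes with $Q$, we have $\langle K\rangle_\Theta\le\frac12\phi^2\langle M\rangle_\eta$. Therefore
$$\langle K\rangle_\Theta^{1/2}\le\sqrt g\,\Big(\phi\sum_x\|f_x\|^2\Big)^{1/2}+\frac{Cm\sqrt\phi}\Lambda. \tag{D5}$$

*Remaining double occupancy.* Put $\Phi=\psi+\Theta$. Since $\eta(x,x)=-f_x$,
$$a_x^2\Phi\simeq\phi\,[(Q\otimes Q-1)\eta](x,x)+2b_xc_x\Theta+b_x^2\Theta .$$

In the first term, write $1-Q\otimes Q=P\otimes1+Q\otimes P$ and use $P_{xx}\le C\phi$. Its squared norm, summed over $x$, is at most $C\phi^3\|\eta\|^2$. By Lemma 2(a) and Eq. (D3), the other two terms contribute at most $C\phi\langle1+V\rangle_\Theta$. Equation (D4) then gives
$$\sum_x\|a_x^2\Phi\|^2\le\frac{C\phi m^2}{\Lambda^2}. \tag{D6}$$

*Projection.* Let $\widetilde\psi$ be the hard-core projection of $\Phi$. Equations (D4) and (D6) give the first bound in Eq. (8).

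For the energy, work in first quantization. Let $\mathbb 1_i$ indicate that particle $i$ shares its site with another particle. The hard-core projector is $1-\mathbb 1_i$ times a projector that does not involve particle $i$. Since $h_0\le8$,
$$\|h_{0,i}^{1/2}\widetilde\psi\|\le\|h_{0,i}^{1/2}\Phi\|+\sqrt8\,\|\mathbb 1_i\Phi\| .$$
Take the $\ell^2$ norm over $i$, and use $K\psi=0$ and $\sum_i\|\mathbb 1_i\Phi\|^2\le\sum_x\|a_x^2\Phi\|^2$. This gives
$$\langle H_0\rangle_{\widetilde\psi}^{1/2}\le\langle K\rangle_\Theta^{1/2}+\frac{Cm\sqrt\phi}\Lambda .$$
Equations (D1) and (D5) now give the second bound in Eq. (8). ∎
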